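\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Projected regular polytopes and order statistics]{Monotonicity of expected $f$-vectors\\ via order statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko and Th\"ale proved that the expected number of $k$-faces of a random $d$-dimensional projection of the $n$-dimensional regular simplex, crosspolytope or cube increases strictly with $n$. We give a short, self-contained proof that uses no angles, no intrinsic volumes and no integral geometry. To a face of a projected simplex or crosspolytope we assign the supporting hyperplane through it that is farthest from a reference point. This expresses the expected number of faces through increasing functions of order statistics, and these can only go up when the sample grows. For cubes the inequality holds almost surely.
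\end{abstract}

\maketitle

\section{Introduction}

Let $X_0,X_1,X_2,\ldots$ be independent standard Gaussian vectors in $\R^d$, and let
$$
\cP_{n,d}:=\conv(X_1,\ldots,X_n)
$$
be the \textit{Gaussian polytope}. Write $f_k(P)$ for the number of $k$-dimensional faces of a polytope $P$. A new sample point can swallow many old faces, so $f_k(\cP_{n,d})$ need not increase with $n$. The question is whether its expectation does.

For uniform points in a convex body, the analogous question was answered affirmatively by Devillers, Glisse, Goaoc, Moroz and Reitzner~\cite{devillers} in the plane, and recently by Aiger~\cite{aiger} in dimension three. Beermann settled the case of facets of Gaussian polytopes (see~\cite{beermann_reitzner}), and Bonnet et al.~\cite{bonnet} carried her method over to other distributions. Kabluchko and Th\"ale~\cite{KT} obtained the Gaussian result for faces of every dimension from the theorem below.

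Let $P_n\subset\R^N$, $N\geq \max(n,d)$, be the $n$-dimensional regular simplex, regular crosspolytope or cube. Let $\Pi_dP_n$ be its orthogonal projection onto a uniformly distributed $d$-dimensional linear subspace.

\begin{theorem}[Kabluchko and Th\"ale]\label{theo:main}
Let $n\geq1$, $d\geq2$ and $0\leq k<\min(n,d)$. Then, in each of the three series,
$$
\E f_k(\Pi_dP_n)<\E f_k(\Pi_dP_{n+1}).
$$
\end{theorem}

\begin{remark}\label{rem:weak}
For the other values of $d$ and $k$ the weak inequality is trivial. If $d=1$, both projections are segments. If $k\geq\min(n,d)$, the only possible $k$-face of $\Pi_dP_n$ is the polytope itself, and then $\Pi_dP_{n+1}$ has a $k$-face too.
\end{remark}

The proof in~\cite{KT} rests on three imported results. The main one is the formula of Affentranger and Schneider~\cite{AS}, which comes from spherical integral geometry and expresses $\E f_k(\Pi_dP)$ through internal and external angles. The other two are the representation of intrinsic volumes by external angles and the strict monotonicity of intrinsic volumes under inclusion. The later treatment of beta polytopes by Kabluchko, Th\"ale and Zaporozhets~\cite{KTZ} also goes through angles and conic integral geometry.

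The proof given here needs none of this, and it does not rederive the Affentranger--Schneider formula. It uses two elementary facts instead: a nonempty closed convex set has a unique shortest vector, and the $j$-th largest of a list of numbers cannot decrease when a number is appended. The first singles out one supporting hyperplane through each face. Whether the remaining points lie below that hyperplane is a one-dimensional question, to which the second fact applies.

Several ingredients have precedents. Lemma~\ref{lem:hyperplane} adapts the classification of Delaunay simplices by their smallest empty circumspheres, due to Bauer and Edelsbrunner~\cite{BE}. That classification was used to count faces of random mosaics by Edelsbrunner, Nikitenko and Reitzner~\cite{ENR}, and of random inscribed polytopes by Edelsbrunner and Nikitenko~\cite{EN}. Lemma~\ref{lem:order} is a probabilistic variant of the concavity step in Beermann's argument for facets~\cite{beermann_reitzner}. Separating the shape of a Gaussian simplex from its position is a familiar device, see~\cite{HMR}, and order statistics were linked to Gaussian polytopes, for a different purpose, in~\cite{KZ}. What is new is the use of farthest hyperplanes to make monotonicity visible term by term for faces of all dimensions.

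Section~\ref{sec:prelim} contains the Gaussian model and the two lemmas. Theorem~\ref{theo:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:extensions} lists some consequences.

\section{Some preliminaries}\label{sec:prelim}

\subsection{Regular polytopes and Gaussian samples}
We start with an observation of Baryshnikov and Vitale~\cite{BV}. Let $M$ be a $d\times N$ matrix with independent standard Gaussian entries. Its row space $L$ is uniformly distributed, and $M$ is the orthogonal projection onto $L$ followed by a linear isomorphism $L\to\R^d$. So $f_k(\Pi_dP_n)$ has the same law as $f_k(MP_n)$. This law does not change if we enlarge $N$ or apply a similarity to $P_n$. Taking $P_n$ to be $\conv(e_0,\ldots,e_n)$, $\conv(\pm e_1,\ldots,\pm e_n)$ or $[0,1]^n$, we may therefore replace $\Pi_dP_n$ by
$$
Q_n:=\begin{cases}
\conv(X_0,X_1,\ldots,X_n) & \text{(simplex)},\\
\conv(\pm X_1,\ldots,\pm X_n) & \text{(crosspolytope)},\\
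[0,X_1]+\ldots+[0,X_n] & \text{(cube)}.
\end{cases}
$$

\subsection{The farthest supporting hyperplane}
Let $V\subset\R^d$ be finite and fix a point $o\in\conv V$. Call a nonempty set $G\subset V$ \textit{admissible} if the vectors $x-o$, $x\in G$, are linearly independent. For such $G$, let $p_G$ be the orthogonal projection of $o$ onto $\aff G$. Let $H_G$ be the hyperplane through $p_G$ orthogonal to $p_G-o$; it contains $G$. For $F\subset G$, consider two conditions:
\begin{itemize}
\item[(A)] the barycentric coordinates of $p_G$ with respect to $G$ are $\leq0$ at the points of $G\setminus F$;
\item[(B)] all points of $V\setminus G$ lie strictly on the same side of $H_G$ as $o$.
\end{itemize}

\begin{lemma}\label{lem:hyperplane}
Suppose that the points of $V$ on any hyperplane avoiding $o$ are affinely independent, and let $F$ be admissible. The number of admissible sets $G\supset F$ satisfying {\rm(A)} and {\rm(B)} is $1$ if $\conv F$ is a face of $\conv V$, and $0$ otherwise.
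\end{lemma}

\begin{proof}
Translate so that $o=0$. The supporting hyperplanes that contain $F$ and avoid $0$ are the sets $\{\langle u,\cdot\rangle=1\}$, where $u$ belongs to
$$
D:=\{u\in\R^d\colon \langle u,x\rangle=1\text{ for }x\in F,\ \langle u,x\rangle\leq1\text{ for }x\in V\}.
$$
For $u\in D$, the set $G(u):=\{x\in V\colon\langle u,x\rangle=1\}$ is linearly independent by hypothesis. It therefore spans a face that is a simplex, and $\conv F$ is a face as well. Conversely, if $\conv F$ is a face, then it misses $0$, so $D\neq\varnothing$. Thus $\conv F$ is a face if and only if $D$ has a shortest vector, and that vector is then unique.

A vector $u\in D$ is the shortest if and only if $\langle u,v\rangle\geq0$ for every direction $v$ pointing from $u$ into $D$. These are the $v$ with $\langle v,x\rangle=0$ on $F$ and $\langle v,x\rangle\leq0$ on $G(u)\setminus F$. As $G(u)$ is linearly independent, the condition amounts to
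\begin{equation}\label{eq:kkt}
u=\sum_{x\in G(u)}\lambda_xx\quad\text{with }\lambda_x\leq0\text{ for }x\notin F.
\end{equation}
For admissible $G\supset F$, the only $u\in\lin G$ with $\langle u,x\rangle=1$ on $G$ is $u=p_G/|p_G|^2$. Condition (B) says that this $u$ lies in $D$ and has $G(u)=G$, and (A) is then \eqref{eq:kkt}. So $G$ satisfies (A) and (B) exactly when $G=G(u)$ for the shortest $u\in D$.
\end{proof}

The hyperplane $\{\langle u,\cdot\rangle=1\}$ is at distance $1/|u|$ from $o$, so the lemma selects the supporting hyperplane through $F$ that is farthest from $o$.

\subsection{Order statistics}
Let $\xi$ be a standard normal variable, with density $\varphi$ and distribution function $\Phi$. Its hazard rate
$$
r(h):=\frac{\varphi(h)}{1-\Phi(h)}=\left(\int_0^\infty e^{-ht-t^2/2}\dd t\right)^{-1}
$$
is strictly increasing on $\R$. Let $\Psi$ be the distribution function of either $\xi$ or $|\xi|$, and let $I=\R$ or $I=(0,\infty)$ accordingly.

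\begin{lemma}\label{lem:order}
Let $j\geq1$, and let $g\colon I\to[0,\infty)$ be non-decreasing and of at most polynomial growth. Then
$$
J_m:=\binom mj\int_I g(h)\varphi(h)^j\Psi(h)^{m-j}\dd h,\qquad m\geq j,
$$
is non-decreasing in $m$. It is strictly increasing if $gr^{j-1}$ is strictly increasing.
\end{lemma}

\begin{proof}
On $I$ we have $\Psi'=c\varphi$ and $1-\Psi=c\varphi/r$, where $c=1$ or $c=2$. Let $\eta_m$ be the $j$-th largest of the first $m$ terms of an i.i.d.\ sequence with law $\Psi$. Its density is $j\binom mj\Psi'(1-\Psi)^{j-1}\Psi^{m-j}$, whence
$$
jc^jJ_m=\E\big[g(\eta_m)r(\eta_m)^{j-1}\big].
$$
Now $\eta_{m+1}\geq\eta_m$, with strict inequality with positive probability.
\end{proof}

\section{Projections of regular polytopes}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} for simplices and crosspolytopes]
We use Lemma~\ref{lem:hyperplane} with
\begin{align*}
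V&=\{X_0,\ldots,X_n\}, & o&=X_0, & \Psi&=\Phi &&\text{(simplex)},\\
V&=\{\pm X_1,\ldots,\pm X_n\}, & o&=0, & \Psi&=2\Phi-1 &&\text{(crosspolytope)}.
\end{align*}
Almost surely, any $d+1$ or fewer points of $V\cup\{o\}$ without an antipodal pair are affinely independent. Hence the lemma applies, and the admissible sets are the nonempty subsets of $V\setminus\{o\}$ with at most $d$ points and no antipodal pair. Moreover, as $k<\dim Q_n$, every $k$-face contains exactly $k+1$ points of $V$, no two of them antipodal.

\medskip
\noindent\textit{Step 1: Counting.}
Put $F=\{X_1,\ldots,X_{k+1}\}$. By symmetry, $\E f_k(Q_n)$ is the probability that $F$ spans a face, multiplied by $\binom{n+1}{k+1}$ for the simplex and by $2^{k+1}\binom n{k+1}$ for the crosspolytope. For $k+1\leq j\leq\min(n,d)$, the number of admissible $j$-sets containing $F$ is $\binom{n-k-1}{j-k-1}$ and $2^{j-k-1}\binom{n-k-1}{j-k-1}$, respectively. Let $A_j$ and $B_j$ be the events that $G=\{X_1,\ldots,X_j\}$ satisfies (A) and (B). Lemma~\ref{lem:hyperplane} and symmetry give
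\begin{equation}\label{eq:count}
\E f_k(Q_n)=\sum_{j=k+1}^{\min(n,d)}\binom j{k+1}\,w_{n,j}\,\P[A_j\cap B_j],
\end{equation}
where $w_{n,j}=\frac{n+1-j}{n-k}\binom{n+1}j$ for the simplex and $w_{n,j}=2^j\binom nj$ for the crosspolytope.

\medskip
\noindent\textit{Step 2: Reduction to one dimension.}
The mean $\bar X$ of $X_1,\ldots,X_j$ is Gaussian with covariance $\frac1j\mathrm{Id}$ and is independent of the differences $X_i-\bar X$, $1\le i\leq j$. Condition on these differences, and let $E$ be their span, which has dimension $j-1$. Denote by $Y$ and $Z$ the components of $\bar X$ and $o$ in $E^\perp$. Then $p_G-\bar X$ is the $E$-component of $o-\bar X$, and $p_G-o=Y-Z$. Hence $H_G=\{\langle\theta,\cdot\rangle=\tau\}$, where
$$
\theta:=\frac{Y-Z}{|Y-Z|},\qquad\tau:=\langle\theta,Y\rangle.
$$
The event $A_j$ depends only on the $E$-components of $\bar X$ and $o$. The event $B_j$ says that $\langle\theta,X_i\rangle<\tau$ (simplex) or $|\langle\theta,X_i\rangle|<\tau$ (crosspolytope) for $j<i\leq n$, so it depends only on $Y,Z,X_{j+1},\ldots,X_n$. The two events are therefore conditionally independent. By rotation invariance, the conditional law of $\tau$ is the same for all values of the differences. Thus
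\begin{equation}\label{eq:factor}
\P[A_j\cap B_j]=\P[A_j]\;\E\,\Psi(\tau)^{n-j}.
\end{equation}
Neither $\P[A_j]$ nor the law of $\tau$ depends on $n$, and $\P[A_{k+1}]=1$ because (A) is void for $G=F$.

\medskip
\noindent\textit{Step 3: The law of $\tau$.}
Note that $\dim E^\perp=d-j+1$. For the crosspolytope, $\tau=|Y|$ has density proportional to $h^{d-j}\varphi(h)^j$ on $(0,\infty)$.

For the simplex, $(Y,Z)$ has density proportional to $e^{-j|y|^2/2-|z|^2/2}$. Use polar coordinates $y-z=t\theta$, and write $y=h\theta+v$ with $v\perp\theta$, so that $z=(h-t)\theta+v$. The volume element is $t^{d-j}\dd t\dd\theta\dd h\dd v$. Integrating out $v$, $\theta$ and $t$ shows that $\tau$ has density proportional to
$$
\varphi(h)^j\int_0^\infty t^{d-j}\varphi(h-t)\dd t=g_j(h)\varphi(h)^j\Phi(h),
$$
where $g_j(h):=\E[(h-\xi)^{d-j}\mid\xi<h]$. For $t>0$, the tail probability
$$
\P[h-\xi>t\mid\xi<h]=\frac{\Phi(h-t)}{\Phi(h)}
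$$
has logarithmic derivative $r(t-h)-r(-h)>0$ in $h$. So $g_j$ is strictly increasing for $j<d$, while $g_d=1$.

\medskip
\noindent\textit{Step 4: Conclusion.}
By \eqref{eq:count}, \eqref{eq:factor} and Step~3, we have for the crosspolytope
\begin{equation}\label{eq:cross}
\E f_k(Q_n)=\sum_{j=k+1}^{\min(n,d)}C_j\binom nj\int_0^\infty h^{d-j}\varphi(h)^j\Psi(h)^{n-j}\dd h,
\end{equation}
and for the simplex
\begin{equation}\label{eq:simplex}
\E f_k(Q_n)=\sum_{j=k+1}^{\min(n,d)}C_j'\,\frac{n+1-j}{n-k}\binom{n+1}j\int_\R g_j(h)\varphi(h)^j\Phi(h)^{n+1-j}\dd h.
\end{equation}
The constants $C_j,C_j'\geq0$ do not depend on $n$, and they are positive for $j=k+1$. The factor $\frac{n+1-j}{n-k}=1-\frac{j-k-1}{n-k}$ is non-decreasing in $n$. By Lemma~\ref{lem:order}, so is every summand, and any summand that first appears at $n+1$ is non-negative. Finally, the summand with $j=k+1$ increases strictly. Indeed, $d\geq2$ forces $j<d$ or $j\geq2$, so $h^{d-j}r(h)^{j-1}$ and $g_j(h)r(h)^{j-1}$ are strictly increasing on $(0,\infty)$ and $\R$, respectively.
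\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} for cubes]
Almost surely, any $d$ of the $X_i$ are linearly independent. The face of $Q_n$ on which $\langle u,\cdot\rangle$ is maximal is the sum of the corresponding faces of the segments $[0,X_i]$. So the $k$-faces correspond bijectively to the sign vectors $(\sgn\langle u,X_i\rangle)_{i=1}^n$, $u\in\R^d$, with exactly $k$ zeros. Each of these extends by a nonzero sign to such a vector for $Q_{n+1}$: since $k<d$, we can move $u$ off $X_{n+1}^\perp$ without changing the first $n$ signs.

These extensions, one for each $k$-face of $Q_n$, miss at least one $k$-face of $Q_{n+1}$. If $k\geq1$, a generic $u$ orthogonal to $X_1,\ldots,X_{k-1},X_{n+1}$ has $k$ zero signs, one of them in the last place. If $k=0$, then, since $d\geq2$, a generic $u$ orthogonal to $X_{n+1}$ gives a zero-free sign vector for $Q_n$ that extends by both signs. Hence $f_k(Q_n)<f_k(Q_{n+1})$ almost surely.
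\end{proof}

The last argument is the usual induction for hyperplane arrangements. The face numbers of projected cubes are in fact non-random and known explicitly; see~\cite{DT}.

\section{Corollaries and extensions}\label{sec:extensions}

\subsection{Gaussian and Poissonized versions}
We worked directly with the Gaussian polytope, the symmetric Gaussian polytope $\cP^{\rm sym}_{n,d}:=\conv(\pm X_1,\ldots,\pm X_n)$ and the Gaussian zonotope $\mathcal Z_{n,d}:=[0,X_1]+\ldots+[0,X_n]$. The following corollary from~\cite{KT} has therefore been proved along the way.

\begin{theorem}
Let $n\geq1$, $d\geq2$ and $0\leq k<\min(n,d)$. Each of $\E f_k(\cP_{n+1,d})$, $\E f_k(\cP^{\rm sym}_{n,d})$ and $\E f_k(\mathcal Z_{n,d})$ increases strictly when $n$ is replaced by $n+1$.
\end{theorem}

Together with Remark~\ref{rem:weak} and the trivial cases where the polytope is empty or a point, this shows that the three expectations are non-decreasing in the sample size for all $d$ and $k$. As noted in~\cite{KT}, they are then also non-decreasing in $t$ when the sample size is an independent Poisson variable with mean $t$, because a Poisson process has non-decreasing paths.

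\subsection{Faces with a distant supporting hyperplane}
The method also gives a refinement.

\begin{theorem}
Let $d\geq2$, $0\leq k<d$ and $s\geq0$. The expected number of $k$-faces of $\cP^{\rm sym}_{n,d}$ that lie in a supporting hyperplane at distance greater than $s$ from the origin is non-decreasing in $n>k$.
\end{theorem}

\begin{proof}
In Section~\ref{sec:proof}, $\tau$ is the distance from the origin to the farthest supporting hyperplane through the face. Counting only the faces in question replaces $B_j$ by $B_j\cap\{\tau>s\}$, and hence $h^{d-j}$ by $h^{d-j}\mathbf 1_{\{h>s\}}$ in \eqref{eq:cross}. This function is non-decreasing, so Lemma~\ref{lem:order} applies to each summand.
\end{proof}

\end{document}
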